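\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{nota}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}

\title{\textbf{A short proof of the characterization of ground-states for \textit{M} coupled semilinear Schr\"odinger equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Correia's existence and characterization theorems for the ground-states of $M$ coupled Schr\"odinger equations with power nonlinearities. The system is reduced to one real equation by the triangle inequality, applied in a suitable orthonormal basis. Symmetry and uniqueness for that equation, which earlier proofs quote, both follow from one observation: the set where one positive minimizer exceeds another is connected. The proof uses no rearrangements, moving planes or ODE shooting.
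\end{abstract}

\section{Introduction}

This note concerns the system
\begin{equation}\tag{M-NLS}
i(v_i)_t+\Delta v_i+\sum_{j=1}^M k_{ij}|v_j|^{p+1}|v_i|^{p-1}v_i=0,\quad i=1,\dots,M,
\end{equation}
for complex-valued functions on $\R\times\R^N$. The matrix $(k_{ij})$ is real and symmetric, $p>0$, and $p<2/(N-2)$ if $N\ge3$. The profile $U=(u_1,\dots,u_M)$ of a standing wave $e^{it}U$ solves
\begin{equation}\label{BS}
-\Delta u_i+u_i=\sum_{j=1}^M k_{ij}|u_j|^{p+1}|u_i|^{p-1}u_i,\quad i=1,\dots,M.
\end{equation}
Nonzero $H^1$ solutions are called bound-states, and those of least action ground-states.

The main theorem of Correia \cite{C1} states that, for attractive couplings, all components of a ground-state are multiples of the same translate of the scalar ground-state $Q$, and it identifies the coefficients. His proof obtains a constrained minimizer by a decomposition into bubbles and then compares each component with $Q$. In \cite{C2} he gave a shorter argument, valid for couplings of any sign. It compares $U$ with $X_0|U|$, where $X_0$ maximizes the nonlinearity on the unit sphere, and then shows that the direction and the phases of $U$ are constant. Descriptions of this type for other homogeneous nonlinearities appear in \cite{HP}, \cite[Proposition 3.1]{COS}, \cite{Ma} and \cite{FGS}. Earlier, Barbosa and Montenegro \cite[Section 2.1]{BM} had found the extremals of vector-valued Sobolev inequalities by means of Minkowski's inequality and its equality case.

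All these arguments are reductions to one equation. To arrive at $Q$, they need the symmetry and uniqueness of the scalar ground-state, which is the case $M=1$ of the theorem and is its deepest part. Symmetry is usually obtained by moving planes or rearrangement, and uniqueness from Kwong's theorem \cite{K}; see \cite[Sections 4 and 5]{F} for an exposition.

The statements proved here are known. We simplify both stages of their proof.

For the reduction, we keep the maximization on the sphere and the use of Minkowski's inequality from \cite{BM,C2}. We apply the inequality in a real orthonormal basis of $\C^M$ in which all coordinates of $U$ but one are orthogonal to $Q$. Scalar extremals have a sign, so in the case of equality these coordinates vanish. Thus $|U|$ is never differentiated, the equality case of Minkowski's inequality is not needed, and there are no centres or phases to align. The same computation gives existence.

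The larger saving is in the scalar problem. We show in a few lines that $\{u>v\}$ is connected for any two normalized positive minimizers $u,v$. When $v$ is a reflection of $u$, this gives radial symmetry and monotonicity. When $u$ and $v$ are radial and distinct, it shows that they cross only once, which is impossible because they have the same $L^2$ and $L^{2p+2}$ norms. We are not aware of an earlier appearance of this argument, but its ingredients have precedents. Pacella \cite{P} combined convexity, Morse index one and reflections. Bisecting hyperplanes were used by Lopes \cite{L} (see also \cite{BJM}), and comparison across all half-spaces is the idea behind polarization \cite{BSo}. Playing one sign change against two integral identities is how the nondegeneracy of ground-states is proved in \cite{CGNT,FL}; here we do this with the difference of two minimizers.

Section 2 contains the definitions and statements. Section 3 extends the scalar Sobolev inequality to vector-valued functions, and Section 4 deduces the theorems. A reader who grants the classical scalar result, as earlier proofs do, may stop there. Section 5 proves that result.

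\section{Definitions and main results}

Throughout, $M\ge1$, $q=2p+2$, and $|s|^{p-1}s$ is read as $0$ at $s=0$. For functions on $\R^N$ with values in any Euclidean space, including $\R$ and $\C^M=\R^{2M}$, write
\[
I(U)=\int|\nabla U|^2+|U|^2,\qquad \|U\|_q^q=\int|U|^q.
\]
For $z\in\C^M$ and $U\in H^1(\R^N;\C^M)$, put
\[
F(z)=\sum_{i,j=1}^Mk_{ij}|z_i|^{p+1}|z_j|^{p+1},\qquad \kappa=\max_{|z|=1}F(z),\qquad J(U)=\int F(U).
\]

\begin{defi}
The set $A$ of bound-states consists of the nonzero weak solutions of \eqref{BS} in $H^1(\R^N;\C^M)$. The set $G$ of ground-states consists of the minimizers over $A$ of the action $\frac12I-\frac1qJ$. The ground-states with no identically zero component form the set $G^+$.
\end{defi}

\begin{nota}\label{nehari}
Testing \eqref{BS} with $U$ gives $I(U)=J(U)$ on $A$. Hence $G$ is the set of minimizers of $I$ over $A$. It also follows that $A$ is empty unless
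\begin{equation}\tag{P1}
J(U)>0\ \text{ for some }U\in H^1(\R^N;\C^M).
\end{equation}
\end{nota}

Let $\sigma>0$ be the largest constant in the Sobolev inequality
\begin{equation}\label{sob}
\sigma\|w\|_q^2\le I(w),\qquad w\in H^1(\R^N;\R),
\end{equation}
and let $\mu=\sigma^{(p+1)/p}$, so that $\sigma\mu^{2/q}=\mu$. The following classical lemma defines $Q$. It is proved in Section 5, independently of Sections 3 and 4.

\begin{lema}\label{scalar}
There is a positive, radial, nonincreasing $Q\in H^1(\R^N)$ with
\[
-\Delta Q+Q=Q^{q-1},\qquad I(Q)=\int Q^q=\mu,
\]
such that equality holds in \eqref{sob} exactly for $w=cQ(\cdot+y)$, $c\in\R$, $y\in\R^N$.
\end{lema}

We first state existence \cite[Theorem 4]{C1} together with the characterization in the form of \cite[Theorem 1]{C2}.

\begin{teo}\label{all}
Assume (P1). Then $\kappa>0$, the set $\Sigma=\{z\in\C^M:F(z)=|z|^2=\kappa^{-1/p}\}$ is nonempty, and
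\[
G=\{zQ(\cdot+y):z\in\Sigma,\ y\in\R^N\}.
\]
In particular, $G\ne\emptyset$.
\end{teo}

Next comes the main theorem of \cite{C1} (Theorem 5 there). Its hypothesis that $k_{ij}\ge0$ for $i\ne j$ is not needed. Let
\[
S^+=\Big\{b\in(0,\infty)^M:\ \sum_{j=1}^Mk_{ij}b_i^{p-1}b_j^{p+1}=1,\ i=1,\dots,M\Big\},
\]
and let $\inf\emptyset=+\infty$.

\begin{teo}\label{main}
Assume (P1). Then $U\in G^+$ if and only if
\begin{equation}\label{form}
U=\big(a_ie^{i\theta_i}Q(\cdot+y)\big)_{1\le i\le M}
\end{equation}
for some $\theta_i\in\R$, $y\in\R^N$ and $a\in S^+$ satisfying
\begin{equation}\label{level}
|a|^2I(Q)=\min\Big\{\inf_{b\in S^+}|b|^2I(Q),\ \inf_{W\in G\setminus G^+}I(W)\Big\}.
\end{equation}
\end{teo}

The last statement contains the result on repulsive couplings \cite[Theorem 6]{C1}.

\begin{teo}\label{rep}
Assume (P1). Let $Y_1,\dots,Y_K$ be a partition of $\{1,\dots,M\}$ such that $k_{ij}\le0$ whenever $i$ and $j$ lie in different classes. Then the indices of the nonzero components of any ground-state lie in a single class.
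\end{teo}

\begin{nota}
For $M=1$ and $k_{11}=1$, Theorem \ref{all} gives $G=\{e^{i\theta}Q(\cdot+y)\}$, so our $Q$ is that of \cite{C1}. The bound on $p$ is misprinted as $4/(N-2)$ in the arXiv version of \cite{C1}, and appears correctly in \cite{C2}. For $N\ge3$ and $p\ge2/(N-2)$, Pohozaev's identity rules out the existence of $Q$.
\end{nota}

\section{A general lemma}

\begin{lema}\label{vector}
Every $U\in H^1(\R^N;\R^d)$ satisfies $\sigma\|U\|_q^2\le I(U)$. If equality holds, then $U=zQ(\cdot+y)$ for some $z\in\R^d$ and $y\in\R^N$.
\end{lema}

\begin{proof}
Choose an orthonormal basis $e_1,\dots,e_d$ of $\R^d$ such that the vector $\int QU$ is a multiple of $e_1$. Write $U=\sum_l w_le_l$, so that $\int Qw_l=0$ for $l\ge2$. By the triangle inequality in $L^{q/2}$ and \eqref{sob},
\[
\sigma\|U\|_q^2=\sigma\Big\|\sum_lw_l^2\Big\|_{q/2}\le\sum_l\sigma\|w_l\|_q^2\le\sum_lI(w_l)=I(U).
\]
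If equality holds, then $w_l=c_lQ(\cdot+y_l)$ for every $l$, by Lemma \ref{scalar}. Since $Q>0$, the condition $\int Qw_l=0$ forces $c_l=0$ for $l\ge2$. Hence $U=c_1e_1Q(\cdot+y_1)$.
\end{proof}

\section{Proof of the main results}

Let $z\in\C^M\setminus\{0\}$ and $U=zQ(\cdot+y)$. By Lemma \ref{scalar},
\begin{equation}\label{values}
I(U)=\mu|z|^2,\qquad J(U)=\mu F(z),
\end{equation}
and $U\in A$ if and only if
\begin{equation}\label{alg}
z_i=\sum_{j=1}^Mk_{ij}|z_j|^{p+1}|z_i|^{p-1}z_i,\quad i=1,\dots,M.
\end{equation}

\begin{proof}[Proof of Theorem \ref{all}]
By homogeneity $F(z)\le\kappa|z|^q$, so (P1) gives $\kappa>0$. The maximum of $F$ on the sphere $|z|^2=\kappa^{-1/p}$ is $\kappa^{-1/p}$, so $\Sigma\neq\emptyset$. Put $m=\mu\kappa^{-1/p}$.

At a point $z\in\Sigma$, the nonnegative $C^1$ function $\kappa|\cdot|^q-F$ vanishes, and hence so does its gradient. As $\kappa|z|^{q-2}=1$, this is \eqref{alg}. Thus $zQ(\cdot+y)$ is a bound-state with $I=m$.

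For an arbitrary $U\in A$, Remark \ref{nehari} and Lemma \ref{vector} with $d=2M$ give
\[
I(U)=J(U)\le\kappa\|U\|_q^q\le\kappa\big(I(U)/\sigma\big)^{p+1}=m^{-p}I(U)^{p+1}.
\]
So $I(U)\ge m$, and therefore $G=\{U\in A:I(U)=m\}$. If $U\in G$, equality holds throughout, and Lemma \ref{vector} gives $U=zQ(\cdot+y)$. By \eqref{values}, the identities $I(U)=J(U)=m$ say that $z\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If no $z_i$ is zero, \eqref{alg} means that $(|z_i|)_i\in S^+$. So the functions \eqref{form} with $a\in S^+$ are exactly the bound-states of the form $zQ(\cdot+y)$ with no zero component, and they have $I=|a|^2I(Q)$. By Theorem \ref{all} and its proof, $G^+$ consists of those for which $|a|^2I(Q)=m$.

It remains to see that the right side of \eqref{level} equals $m$. Every number competing there is the value of $I$ at a bound-state, so it is at least $m$. The value $m$ occurs because, for $z\in\Sigma$, either $(|z_i|)_i\in S^+$ or $zQ\in G\setminus G^+$.
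\end{proof}

\begin{proof}[Proof of Theorem \ref{rep}]
Let $z\in\Sigma$, and obtain $z^l$ from $z$ by setting the coordinates outside $Y_l$ to zero. Then
\[
\kappa|z|^q=F(z)\le\sum_lF(z^l)\le\kappa\sum_l|z^l|^q\le\kappa|z|^2\max_l|z^l|^{q-2}.
\]
Hence $z=z^l$ for some $l$, and Theorem \ref{all} concludes the proof.
\end{proof}

\section{The scalar case}

We now prove Lemma \ref{scalar}. All functions in this section are real. Besides the Sobolev and Rellich theorems and the strong maximum principle, we use two standard facts.
\begin{itemize}
\item If $(w_n)$ is bounded in $L^q$ and $w_n\to w$ a.e., then $\|w_n\|_q^q-\|w_n-w\|_q^q\to\|w\|_q^q$ (the Brezis--Lieb lemma \cite{BL}).
\item For $q$ in our range, every weak solution $w\in H^1(\R^N)$ of
\begin{equation}\label{eq}
-\Delta w+w=|w|^{q-2}w
\end{equation}
is of class $C^2$ \cite[Theorem 8.1.1]{Caz}.
\end{itemize}
Put $D(w)=I(w)-\sigma\|w\|_q^2\ge0$, call $w\neq0$ an \emph{extremal} if $D(w)=0$, and let
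\[
\cM=\Big\{u\in H^1(\R^N):\ u\ge0,\ I(u)=\int u^q=\mu\Big\}.
\]
This set of normalized extremals is invariant under translations and reflections. The next lemma and its proof are standard (compare \cite[Section 3]{F}).

\begin{lema}\label{basic}
The set $\cM$ is nonempty, and every extremal is a multiple of one of its elements. These elements are positive $C^2$ solutions of \eqref{eq}, and all have the same $L^2$ norm.
\end{lema}

\begin{proof}
Take $w_n$ with $\|w_n\|_q=1$ and $I(w_n)\to\sigma$. Summing the Sobolev inequality over a tiling by unit cubes $T$ gives $1\le C\,I(w_n)\sup_T\|w_n\|_{L^q(T)}^{q-2}$. By Rellich's theorem, after translating and passing to a subsequence, $w_n\to w\ne0$ weakly in $H^1$ and a.e. With $t=\|w\|_q^q\in(0,1]$, the Brezis--Lieb lemma and \eqref{sob} give
\[
\sigma=I(w)+\lim I(w_n-w)\ge\sigma t^{2/q}+\sigma(1-t)^{2/q}.
\]
As $q>2$, this forces $t=1$ and $I(w)=\sigma$. So extremals exist.

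Let $w$ be any extremal, normalized by $\|w\|_q^q=\mu$. Then $|w|\in\cM$. Both $w$ and $|w|$ minimize $D$, so both solve \eqref{eq} and are $C^2$. The strong maximum principle gives $|w|>0$, so $w$ has constant sign.

Finally, for $u\in\cM$, the function
\[
\lambda\mapsto D(u(\cdot/\lambda))=\lambda^{N-2}(\mu-\|u\|_2^2)+\lambda^N\|u\|_2^2-\lambda^{2N/q}\mu
\]
is minimal at $\lambda=1$. Differentiating gives $\|u\|_2^2=(1-N/2+N/q)\mu$.
\end{proof}

\begin{lema}\label{conn}
If $u,v\in\cM$, then the set $\{u>v\}$ is connected (possibly empty).
\end{lema}

\begin{proof}
For $\phi\in H^1$, let $B(\phi)=I(\phi)-(q-1)\int u^{q-2}\phi^2$. If $\int u^{q-1}\phi=0$, then $\phi$ is orthogonal to $u$ in $H^1$ by \eqref{eq}, and Taylor's formula gives $D(u+t\phi)=t^2B(\phi)+o(t^2)$. Hence $B\ge0$ on a hyperplane of $H^1$.

Suppose that $\{u>v\}$ is the union of two disjoint nonempty open sets $\Omega_1,\Omega_2$, and put $\phi_l=(u-v)\mathbf 1_{\Omega_l}$. Since $u-v$ is $C^1$ and vanishes on $\partial\Omega_l$, the function $\phi_l$ is locally Lipschitz, with gradient $\mathbf 1_{\Omega_l}\nabla(u-v)$ a.e. In particular $\phi_l\in H^1$. Test the difference of the equations for $u$ and $v$ with $\phi_l$. By the mean value theorem,
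\[
I(\phi_l)=\int(u^{q-1}-v^{q-1})\phi_l<(q-1)\int u^{q-2}\phi_l^2,
\]
that is, $B(\phi_l)<0$. Since $B(\alpha\phi_1+\beta\phi_2)=\alpha^2B(\phi_1)+\beta^2B(\phi_2)$, the form $B$ is negative definite on a two-dimensional subspace. This subspace contains a nonzero element of the hyperplane, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{scalar}]
By Lemma \ref{basic}, it suffices to show that $\cM$ consists of the translates of one radial nonincreasing function.

\medskip
\textit{Step 1: every $u\in\cM$ has a radial nonincreasing translate.}
Let $H$ be an open half-space and $\tau$ the reflection in $\partial H$. We claim that
\begin{equation}\label{half}
\int_Hu^q\ge\frac\mu2\quad\Longrightarrow\quad u\ge u\circ\tau\ \text{ on }H.
\end{equation}
The set $\{u>u\circ\tau\}$ is connected by Lemma \ref{conn} and does not meet $\partial H$, so it misses $\tau H$ or $H$. The first case is the conclusion of \eqref{half}. In the second, $u\le u\circ\tau$ on $H$ while $\int_Hu^q\ge\mu/2\ge\int_H(u\circ\tau)^q$, so $u=u\circ\tau$ on $H$. This proves the claim.

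Translate $u$ so that each coordinate hyperplane bisects $\int u^q$. Applying \eqref{half} on both sides of these hyperplanes shows that $u$ is even in each variable, so $u(-x)=u(x)$. Therefore $\int_Hu^q\ge\mu/2$ whenever $0\in\overline H$. Given $x\ne x'$ with $|x|\le|x'|$, take $H=\{\xi:|\xi-x|<|\xi-x'|\}$. Then $0\in\overline H$, $x\in H$ and $\tau x=x'$, so \eqref{half} gives $u(x)\ge u(x')$.

\medskip
\textit{Step 2: $\cM$ has only one radial nonincreasing element.}
Suppose that $u\ne v$ are two such elements, and regard them as functions of $r=|x|$. The sets $\{r:u>v\}$ and $\{r:u<v\}$ are nonempty, because $\int u^q=\int v^q$. By Lemma \ref{conn} they are intervals. Exchanging $u$ and $v$ if necessary, assume that the first lies to the left of the second, and let $r_0$ be its supremum. By continuity $u(r_0)=v(r_0)=:c$, and by monotonicity
\[
u\ge v\ge c\quad\text{for }r\le r_0,\qquad u\le v\le c\quad\text{for }r\ge r_0.
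\]
The function $g(s)=s^q/q-c^{q-2}s^2/2$ is strictly decreasing on $[0,c]$ and strictly increasing on $[c,\infty)$. Hence $g(u)\ge g(v)$ everywhere, with strict inequality where $u\ne v$. But $u$ and $v$ have the same $L^q$ norm and, by Lemma \ref{basic}, the same $L^2$ norm. So $\int_{\R^N}g(u)=\int_{\R^N}g(v)$, a contradiction.
\end{proof}

\end{document}
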